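\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hcf}{\mathrm{hcf}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}

\title{A trichotomy for graph tilings in incompatibility systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$\Delta$-bounded incompatibility system} over a graph $G$ forbids certain pairs of adjacent edges, so that each edge is in at most $\Delta$ forbidden pairs at each of its ends. A subgraph is \emph{compatible} if it contains no forbidden pair. Hu, Li, Wang and Yang proved that minimum degree $(1-\frac1{\chi^*(H)}+\alpha)n$ forces a compatible $H$-factor when $\Delta/n$ is small enough in terms of $\alpha$ and $H$, where $\chi^*(H)$ is the parameter in the K\"uhn--Osthus theorem. They asked for which $H$ the term $\alpha n$ can be replaced by a constant.

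We determine the order of this term for every graph $H$. For all $0\le\Delta\le\mu n$, where $\mu=\mu(H)>0$, the minimum degree threshold exceeds $(1-\frac1{\chi^*(H)})n$ by
\[O(1),\qquad \Theta(\Delta^2/n)+O(1)\qquad\text{or}\qquad\Theta(\Delta)+O(1),\]
and an explicit finite criterion on $H$ decides which case holds. This answers their question. The three cases occur for $C_5$, $C_6$ and $C_4$, respectively. For triangles we show that the threshold is $2n/3+\Delta+O(1+\Delta^2/n)$.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. Throughout, $H$ is a fixed graph with $h$ vertices and chromatic number $r\ge2$. An \emph{$H$-tiling} in a graph $G$ is a family of pairwise vertex-disjoint copies of $H$, and it is an \emph{$H$-factor} if it is spanning.

\subsection{Perfect graph tilings}
By the Hajnal--Szemer\'edi theorem \cite{HS}, minimum degree $(1-1/r)n$ forces a $K_r$-factor in a graph of order $n\in r\mathbb N$. Alon and Yuster \cite{AY} extended this to all $r$-chromatic graphs with an error term $o(n)$, and Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} reduced the error to a constant. For many graphs a smaller degree suffices. Let $\sigma(H)$ be the least size of a class in a proper $r$-colouring of $H$. Koml\'os \cite{Kom} showed that almost perfect tilings are governed by the \emph{critical chromatic number} $\chi_{cr}(H)=(r-1)h/(h-\sigma(H))$; see also \cite{SZ}.

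For factors one must also take divisibility into account. Let $\hcf_\chi(H)$ be the highest common factor of all differences between two class sizes of a proper $r$-colouring of $H$, taken over all such colourings, with $\hcf_\chi(H)=\infty$ if all these differences vanish. Let $\hcf_c(H)$ be the highest common factor of the orders of the components of $H$. One writes $\hcf(H)=1$ if either $r\ge3$ and $\hcf_\chi(H)=1$, or $r=2$, $\hcf_c(H)=1$ and $\hcf_\chi(H)\le2$. Put $\chi^*(H)=\chi_{cr}(H)$ if $\hcf(H)=1$, and $\chi^*(H)=r$ otherwise.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{KO}
There is $C=C(H)$ such that, for $n\in h\mathbb N$, the least minimum degree forcing an $H$-factor in an $n$-vertex graph lies between $(1-\frac1{\chi^*(H)})n-1$ and $(1-\frac1{\chi^*(H)})n+C$.
\end{theorem}

\subsection{Motivation}
Krivelevich, Lee and Sudakov \cite{KLS} proposed the following way to measure how robustly a degree condition forces a spanning subgraph.

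\begin{defn}[Incompatibility system]
An \emph{incompatibility system} $(G,\F)$ is a graph $G$ with a family $\F$ of pairs of adjacent edges, called \emph{incompatible} pairs. It is \emph{$\Delta$-bounded} if, for each vertex $v$ and each edge $vu$, at most $\Delta$ edges $vw$ are incompatible with $vu$. A subgraph is \emph{compatible} if it contains no incompatible pair.
\end{defn}

For instance, an edge-colouring that uses each colour at most $\Delta+1$ times at each vertex gives a $\Delta$-bounded system, whose compatible subgraphs are the properly coloured ones. It was shown in \cite{KLS} that, for some $\mu>0$ and all large $n$, Dirac's condition $\delta(G)\ge n/2$ forces a compatible Hamilton cycle in every $\mu n$-bounded system. Behague, Di Braccio, Granet and Lo \cite{BDGL} recently obtained much better constants when $\delta(G)\ge(1/2+\eps)n$, and Cheng, Hu and Yang \cite{CHY} treated powers of Hamilton cycles. For tilings, the best result we know of is the following.

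\begin{theorem}[Hu, Li, Wang and Yang \cite{HLWY}]\label{HLWY}
Given $H$ and $\alpha>0$, there is $\mu>0$ such that, for large $n\in h\mathbb N$, each $\mu n$-bounded system $(G,\F)$ with $|G|=n$ and $\delta(G)\ge(1-\frac1{\chi^*(H)}+\alpha)n$ has a compatible $H$-factor.
\end{theorem}

Their value of $\mu$ depends on $\alpha$ through the Regularity Lemma. They showed that $\alpha\ge\mu/2$ is necessary when $H$ is complete $r$-partite with $r\ge3$, and asked for which graphs $H$ the term $\alpha n$ can be replaced by a constant.

\subsection{Main result and discussion}
For $n\in h\mathbb N$ and an integer $\Delta\ge0$, let $\delta_H(n,\Delta)$ be the least integer $\delta$ such that every $\Delta$-bounded system $(G,\F)$ with $|G|=n$ and $\delta(G)\ge\delta$ has a compatible $H$-factor. Its behaviour depends on colourings of $H$ that are proper apart from a matching.

\begin{defn}[Admissible matching]
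Consider a possibly empty matching in a graph, with one end of each edge designated as its \emph{head}. The matching is \emph{$1$-admissible} if none of its edges lies in a triangle. It is \emph{$0$-admissible} if, in addition, any two heads are at distance at least $3$ in the graph.
\end{defn}

Let $s\in\{0,1\}$. Denote by $\A_s$ the set of vectors $(|I_1|,\dots,|I_r|)$ over all partitions $V(H)=I_1\cup\dots\cup I_r$ such that $I_2,\dots,I_r$ are independent and the edges inside $I_1$ form an $s$-admissible matching in $H$ for some choice of heads. Classes may be empty. Denote by $\cS_s$ the set of sizes of the sets $X\subseteq V(H)$ such that the edges leaving $X$ form an $s$-admissible matching in $H$, the heads being the ends outside $X$.

\begin{defn}[Type]
We call $H$ \emph{$s$-flexible} if the following hold.
\begin{itemize}
\item[(P1)] Some convex combination $\bx$ of vectors of $\A_s$ has $x_1>h/\chi^*(H)$ and $x_i=h/\chi^*(H)$ for $2\le i\le r-1$.
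\item[(P2)] $\A_s$ generates the group of all vectors in $\mathbb Z^r$ with coordinate sum divisible by $h$.
\item[(P3)] If $r=2$, then the highest common factor of $\cS_s$ is $1$.
\end{itemize}
We say that $H$ has \emph{type $0$} if it is $0$-flexible, \emph{type $1$} if it is $1$-flexible but not $0$-flexible, and \emph{type $2$} if it is not $1$-flexible.
\end{defn}

Put
\[\Phi_0=0,\qquad\Phi_1=\Delta^2/n,\qquad\Phi_2=\Delta.\]

\begin{theorem}\label{main}
Let $H$ have type $s$. There exist $c,C,\mu>0$ such that, for all sufficiently large $n\in h\mathbb N$ and all $0\le\Delta\le\mu n$,
\[c\,\Phi_s-C\ \le\ \delta_H(n,\Delta)-\Big(1-\frac1{\chi^*(H)}\Big)n\ \le\ C\,\Phi_s+C.\]
\end{theorem}

So the answer to the question of \cite{HLWY} is that a constant error term suffices exactly for the graphs of type $0$. For types $1$ and $2$, the best $\mu$ in Theorem~\ref{HLWY} has order $\sqrt\alpha$ and $\alpha$, respectively, as $\alpha\to0$. For these two types Theorem~\ref{main} extends to all $\Delta\le n$ after adjusting $c$ and $C$, because $\delta_H(n,\Delta)$ is monotone in $\Delta$ and at most $n$. Since a degree condition above $n$ is vacuous, we also obtain the following extension of the upper bound in Theorem~\ref{KO}.

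\begin{cor}
For every $H$ there is $C$ such that $\delta_H(n,\Delta)\le(1-\frac1{\chi^*(H)})n+C(\Delta+1)$ for all $n\in h\mathbb N$ and all $\Delta\ge0$.
\end{cor}

We do not determine the best coefficient of $\Phi_s$ in general, but we can do so for triangles.

\begin{theorem}\label{triangle}
There exist $C,\mu>0$ such that, for all large $n\in3\mathbb N$ and all $0\le\Delta\le\mu n$,
\[2n/3+\Delta-1\ \le\ \delta_{K_3}(n,\Delta)\ \le\ 2n/3+\Delta+C(1+\Delta^2/n).\]
\end{theorem}

\subsubsection{Examples}
We write $\bu_i$ for the $i$th unit vector.

\emph{If every edge of $H$ lies in a triangle, then $H$ has type $2$.} Here $r\ge3$ and $\A_1$ comes from proper colourings only. If $\chi^*(H)=\chi_{cr}(H)$, then (P1) would give $x_r<\sigma(H)$, which is impossible. Otherwise $2\le\hcf_\chi(H)<\infty$. The coordinates of each vector of $\A_1$ are congruent modulo $\hcf_\chi(H)$, so $\bu_1-\bu_2$ is not generated and (P2) fails.

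\emph{Trees have type $0$.} Moving a leaf into the class of its neighbour changes a colouring vector by $\bu_1-\bu_2$. This gives (P2), and it gives (P1) if the tree is balanced. Otherwise (P1) holds for the proper colouring with the larger class first. Cutting off a leaf gives (P3).

\emph{The cycles $C_3$ and $C_4$ have type $2$, $C_6$ has type $1$, and all other cycles have type $0$.} For $C_4$ we have $\cS_1=\{0,2,4\}$. For $C_{2k+1}$ with $k\ge2$ we have $h/\chi^*(H)=k$, and $\A_0$ contains $(k,k,1)$, $(k+1,k,0)$ and their images under swapping the last two coordinates. This gives (P1) and (P2). For $C_{2k}=v_1\dots v_{2k}$ with $k\ge3$, take $I_2=\{v_3,v_6,v_8,\dots,v_{2k}\}$ with heads $v_1,v_4$. Then $(k+1,k-1)\in\A_0$, which with $(k,k)$ gives (P1) and (P2). Paths on two and three vertices show that $2,3\in\cS_1$, and that $2,3\in\cS_0$ if $k\ge4$. For $C_6$, however, $\cS_0=\{0,2,6\}$.

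\subsubsection{Space and divisibility barriers}
The lower bound in Theorem~\ref{main} follows from Theorem~\ref{KO} and the next proposition. As in \cite{HLWY}, we add a sparse graph to an extremal example for Theorem~\ref{KO}, and rule (ii) below is taken from there. The order $\Delta^2/n$ arises when all added edges meet a set so small that any two of its vertices can be forbidden to have a common neighbour.

\begin{prop}\label{lower}
Let $s\in\{0,1\}$ and suppose that $H$ is not $s$-flexible. There is $c>0$ such that $\delta_H(n,\Delta)\ge(1-\frac1{\chi^*(H)})n+c\,\Phi_{s+1}-2$ for all large $n\in h\mathbb N$ and all $\Delta\le n$.
\end{prop}

\begin{proof}
Put $a=1/\chi^*(H)$, so that $1/r\le a<1/(r-1)$. Let $L$ be an integer that is large in terms of $H$, and let $c$ be small in terms of $L$ and $H$. Put $D=\lfloor c\,\Phi_{s+1}\rfloor$ and $d=(L+1)D$. By Theorem~\ref{KO} we may assume that $D\ge1$. We construct a system with $\delta(G)\ge(1-a)n+D$ and no compatible $H$-factor.

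Let $z=\lfloor n/(4r)\rfloor$ if $s=1$, and $z=\lfloor\sqrt{dn}/(2r)\rfloor$ if $s=0$. Then $d\le z\le n/(4r)$. The graph $G$ will contain disjoint sets $Y,Z$ with $|Y|\ge n/(2r)$ and $|Z|=z$. Let $\Gamma$ be a bipartite graph joining each vertex of $Y$ to $d$ vertices of $Z$, with the degrees in $Z$ as equal as possible. These degrees lie between $\lfloor dn/(2rz)\rfloor$ and $\lceil dn/z\rceil$. So all degrees in $\Gamma$ lie between $d$ and $\Delta/3$. If $s=0$, then moreover $z\le\Delta/3$ and the degrees in $Z$ are at least $z$.

We will have $\Gamma\subseteq G$, and $Z$ will be independent in $G$ if $s=0$. Declare two edges $wu,wv$ of $G$ incompatible if
\[\text{(i) } wu,wv\in\Gamma,\qquad\text{or (ii) } uv\in\Gamma,\qquad\text{or (iii) } s=0\text{ and }u,v\in Z.\]
This system is $\Delta$-bounded. In a compatible copy of $H$, the edges of $\Gamma$ form an $s$-admissible matching with heads in $Z$.

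Suppose that (P1) or (P2) fails. Define $\mathbf n\in\mathbb Z^r$ with coordinate sum $n$ by $n_1=\lfloor an\rfloor+(L-1)D$ and $n_i=\lfloor an\rfloor-D$ for $2\le i\le r-1$. Then $0<n_r\le an-D$.

If (P1) fails, then $\bu_1\in\mathbb R^{r-1}$ is outside the cone generated by the vectors $(x_i-ah)_{i<r}$, $\bx\in\A_s$. By Farkas' lemma there is $\mathbf y\in\mathbb R^{r-1}$, depending only on $H$, with $y_1>0$ and $\sum_{i<r}y_i(x_i-ah)\le0$ for all $\bx\in\A_s$. As $L$ is large, $\sum_{i<r}y_i(n_i-an)>0$. So $\mathbf n$ is not a sum of vectors of $\A_s$. If instead (P2) fails, then some $\bu_1-\bu_j$ is outside the group generated by $\A_s$. We reach the same conclusion after replacing $\mathbf n$ by $\mathbf n+\bu_1-\bu_j$ if necessary.

Let $G$ be the complete $r$-partite graph with part sizes $\mathbf n$, together with $\Gamma$ on a partition $Y\cup Z$ of the first part. Then $\delta(G)\ge(1-a)n+D$. The intersection sizes of any compatible copy of $H$ with the parts form a vector of $\A_s$, so there is no compatible $H$-factor.

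Finally, suppose that (P3) fails, so that $r=2$ and some $g\ge2$ divides all members of $\cS_s$. The orders of the components of $H$ belong to $\cS_s$, so $a=1/2$. Choose $|Y|\in\{\lfloor n/2\rfloor-D-1,\lfloor n/2\rfloor-D-2\}$ not divisible by $g$. Make $Y$ and its complement cliques, add $\Gamma$, and delete the edges inside $Z$ if $s=0$. Then $\delta(G)\ge n/2+D$. Each compatible copy of $H$ meets $Y$ in a multiple of $g$ vertices, so there is no compatible $H$-factor.
\end{proof}

In Section~\ref{sec2} we state three main lemmas and deduce Theorem~\ref{main} from them. Sections~\ref{sec3} and~\ref{sec4} prove the first lemma. Section~\ref{sec5} proves the other two, as well as Theorem~\ref{triangle}.

\section{Notation and preliminaries}\label{sec2}
Constants in a hierarchy $\alpha\ll\beta$ are chosen from right to left, and constants in $O(\cdot)$ depend only on $H$. A vertex $v$ \emph{misses} $u$ if $uv$ is not an edge; in particular, $v$ misses itself. A \emph{colouring vector} is the vector of class sizes of a proper $r$-colouring of $H$, in any order. From now on $s$ is the type of $H$, and
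\[a=1/\chi^*(H),\qquad b=1-(r-1)a,\qquad f=r(r-1)h.\]
If $\hcf(H)=1$, then $a>b=\sigma(H)/h$. Otherwise $a=b=1/r$.

Following Koml\'os \cite{Kom}, let $B$ be the complete $r$-partite graph with class sizes $(af,\dots,af,bf)$. This vector is a sum of colouring vectors. Indeed, if $a>b$, take a colouring whose last class has size $\sigma(H)$ and permute the other classes cyclically; if $a=b$, permute all classes cyclically. Hence $B$ has an $H$-factor.

Let $\A_2$ consist of the vectors $\mathbf c+\bu_1-\bu_j$, where $\mathbf c$ is a colouring vector and $j\in[r]$. Each comes from moving at most one vertex, the \emph{centre}, into the first class of a proper colouring. Clearly $\A_2$ satisfies (P2). So (P2) holds for $\A_s$, whatever the type is.

\begin{fact}\label{shiftvector}
There are positive integers $g,N_0$, with $f\mid N_0$, such that
$\bw=(aN_0+g,aN_0,\dots,aN_0,bN_0-g)$
is a sum of vectors of $\A_s$ and also a sum of vectors of $\A_2$.
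\end{fact}
\begin{proof}
The second property holds whenever $f\mid N_0$ and $N_0\ge gf$: take $N_0/f$ copies of $B$, and in $g$ of them move one vertex from the last class to the first. If $s\le1$, then (P1) has a solution with rational coefficients. Clearing denominators gives the first property for some $g$ and some $N_0\in f\mathbb N$. Adding copies of $B$ increases $N_0$ without changing $g$.
\end{proof}

\subsection{Counting compatible subgraphs}
A tuple $(x_1,\dots,x_k)$ of vertices is \emph{clean for $v$} if $v,x_1,\dots,x_k$ are distinct and induce no incompatible pair.

\begin{fact}\label{clean}
Let $(G,\F)$ be $\mu n$-bounded with $|G|=n\ge1/\mu$, and let $v\in V(G)$. Then all but at most $2(k+1)^3\mu n^k$ of the $k$-tuples are clean for $v$.
\end{fact}

Indeed, a path on three of these vertices has an end other than $v$. Given the other two vertices, at most $\mu n$ choices of this end make the path incompatible. The next fact is the standard supersaturation statement obtained by repeated use of convexity; see \cite{Erd}.

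\begin{fact}\label{supersat}
Let $F$ have a proper colouring with classes $I_1,\dots,I_p$, and let $\gamma>0$. There is $\gamma'=\gamma'(\gamma,p,|F|)>0$ with the following property. If $|G|=n$, $U_1,\dots,U_p\subseteq V(G)$ and at least $\gamma n^p$ tuples of $U_1\times\dots\times U_p$ span a $K_p$, then at least $\gamma'n^{|F|}$ homomorphisms $F\to G$ map each $I_i$ into $U_i$.
\end{fact}

Nearly complete structures can be tiled by the switching argument of Daykin and H\"aggkvist \cite{DH}.

\begin{lemma}\label{complete}
Let $F$ be a graph on $[p]$, let $1/n\ll\mu,\rho\ll c,1/p$, and let $(G,\F)$ be $\mu n$-bounded with $|G|=n$. Let $U_1,\dots,U_p$ be disjoint sets of the same size, at least $cn$. Suppose that each vertex of $U_i$ misses at most $\rho n$ vertices of $U_j$ whenever $ij\in E(F)$. Then $G[U_1\cup\dots\cup U_p]$ has a compatible $F$-factor.
\end{lemma}
\begin{proof}
Call a tuple of $U_1\times\dots\times U_p$ \emph{good} if it is a compatible labelled copy of $F$. Partition $\bigcup U_i$ into tuples of $U_1\times\dots\times U_p$, with as many good ones as possible. Suppose that a tuple $e_1$ of the partition is not good, and choose tuples $e_2,\dots,e_p$ of the partition independently and uniformly. For $j\in[p]$, let $e_j'$ take its $i$th entry from $e_{i-j+1}$, with indices modulo $p$. One entry of $e_j'$ is fixed, and the others are independent and uniform. By the degree assumption and Fact~\ref{clean}, with positive probability $e_1,\dots,e_p$ are distinct and all the $e_j'$ are good. Replacing the $e_j$ by the $e_j'$ contradicts maximality.
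\end{proof}

\subsection{Proof strategy and main tools}
As in \cite{KSS,KO}, we split off as many almost independent sets $V_1,\dots,V_q$ of size about $an$ as possible. If $q<r$ and each $|V_i|$ is smaller than $an$ by a large constant, then absorption gives a factor, unless $G$ is close to two disjoint cliques. Oversized sets $V_i$ have to be reduced using the few edges inside them, and the case of two cliques needs the few edges between them. Only the use of these scarce edges depends on the type of $H$.

In an $n$-vertex graph, a set is \emph{$\tau$-sparse} if it has at least $(a-\tau)n$ vertices and spans at most $\tau n^2$ edges. A \emph{$\tau$-cut} is a partition of the vertices into two sets of size at least $(1/2-\tau)n$ with at most $\tau n^2$ edges between them.

Suppose that $V(G)=V_1\cup\dots\cup V_q\cup W$ is a partition. The \emph{excess} of $V_i$ after the removal of a set $Z$ is $|V_i\setminus Z|-a(n-|Z|)$. We reserve the notation $t_i=|V_i|-an$ for the initial excess. A \emph{standard copy} is a compatible copy of $B$ with exactly $af$ vertices in each $V_i$. Removing a standard copy changes no excess.

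\begin{defn}
A \emph{$(\rho,\tau)$-system} is a $\rho n$-bounded system $(G,\F)$ with $|G|=n$ and $\delta(G)\ge(1-a-\rho)n$, together with a partition $V_1,\dots,V_q,W$ of $V(G)$, where $0\le q\le r-1$, such that $|t_i|\le\rho n$ for all $i$, each vertex misses at most $\rho n$ vertices outside its own part, and $W$ contains no $\tau$-sparse set.
\end{defn}

\begin{lemma}[Tiling lemma]\label{tiling}
Let $1/n\ll\rho\ll1/K\ll\tau\ll1/h$ and $n\in h\mathbb N$. A $(\rho,\tau)$-system with $t_i\le-K$ for all $i\in[q]$ has a compatible $H$-factor, unless $r=2$, $a=1/2$, $q=0$ and $G$ has a $\tau$-cut.
\end{lemma}

The other two lemmas use the full hypothesis of the theorem, namely
\begin{equation}\label{hyp}
|G|=n\in h\mathbb N,\quad (G,\F)\text{ is $\Delta$-bounded},\quad\Delta\le\mu n,\quad\delta(G)\ge(1-a)n+D,
\end{equation}
where $D=C(1+\Phi_s)$.

\begin{defn}
For $0\le q\le r$, a partition $V_1,\dots,V_q,W$ of $V(G)$ is a \emph{$(\theta,\eta)$-partition} if
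\begin{itemize}
\item[(B1)] $|t_i|\le\theta n$ for all $i\in[q]$;
\item[(B2)] each $v\in V_i$ has at most $2\eta n$ neighbours in $V_i$ and misses at most $2\eta n$ vertices outside $V_i$;
\item[(B3)] each $v\in W$ has at least $\eta n/2$ neighbours in every $V_i$;
\item[(B4)] at most $\theta n^2$ pairs of vertices from different parts are non-adjacent.
\end{itemize}
A tiling has \emph{profile} $\bx\in\mathbb Z^r$ if it covers $x_i$ vertices of $V_i$ for each $i\le q$, and $\sum_{i>q}x_i$ vertices of $W$.
\end{defn}

\begin{lemma}[Shifting lemma]\label{shift}
Let $1/n\ll\mu\ll1/C\ll\theta\ll\eta\ll1/K\ll1/N,1/h$. Suppose that \eqref{hyp} holds and that $G$ has a $(\theta,\eta)$-partition with $q\ge1$ and $t_1\ge-K$. Let $\bx$ and $\bx'$ be sums of vectors of $\A_s$ and of $\A_2$, respectively, each with coordinate sum at most $N$. If $Z\subseteq V(G)$ and $|Z|\le(t_1+2K)/\sqrt\eta$, then $G-Z$ has a compatible $H$-tiling with profile $\bx$ or $\bx'$.
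\end{lemma}

\begin{lemma}[Two cliques]\label{cliques}
Let $r=2$, $a=1/2$ and $1/n\ll\mu\ll1/C\ll\tau\ll1/h$. If \eqref{hyp} holds and $G$ has a $\tau$-cut, then $G$ has a compatible $H$-factor.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
It remains to prove the upper bound. Take $g,N_0,\bw$ from Fact~\ref{shiftvector}, put $N=N_0+gfh(h+1)^r$, and choose
\[1/n\ll\mu\ll1/C\ll\tau_0\ll\tau_1\ll\dots\ll\tau_{r+1}\ll1/N.\]
Assume \eqref{hyp}. Let $q\in\{0,\dots,r\}$ be the largest integer such that $G$ has $q$ disjoint $\tau_q$-sparse sets $S_1,\dots,S_q$. The hierarchy leaves room for constants
\[\tau_q\ll\theta\ll\eta\ll1/K\ll\tau_{q+1}.\]

Every vertex misses at most $an$ vertices. Summing over $S_i$ shows that $S_i$ and its complement form at most $|S_i|(an-|S_i|)+2\tau_qn^2\le3\tau_qn^2$ non-adjacent pairs, and that $|S_i|=(a+O(\tau_q))n$. Let $V_i$ be the set of vertices with at most $\eta n$ neighbours in $S_i$. These sets are disjoint by the degree condition. Let $W$ be the set of the remaining vertices.

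We have $|S_i\setminus V_i|\le2\tau_qn/\eta$ and $|V_i\setminus S_i|=O(\tau_qn)$. This gives (B1), (B3), (B4) and the first half of (B2). A vertex of $V_i$ misses at least $(a-2\eta)n$ vertices of $V_i$, which gives the second half. If $q<r$, then $W$ contains no $(\tau_{q+1}/2)$-sparse set, since deleting the vertices of $\bigcup S_i$ from such a set would leave a $\tau_{q+1}$-sparse set, contrary to the choice of $q$.

\begin{claim}\label{cover}
Let $|Z|\le\eta^2n$ and $v\in W\setminus Z$. If $q<r$, then $v$ lies in a standard copy in $G-Z$. If $q=r$ and $j\in[r]$, then $v$ lies in a compatible copy of $B$ in $G-Z$ with $f/r-1$ vertices in $V_j$ and $f/r$ vertices in every other $V_i$.
\end{claim}
\begin{proof}
Suppose that $q<r$. Put $U_i=(N_G(v)\cap V_i)\setminus Z$ for $i\le q$, $U_i=(N_G(v)\cap W)\setminus Z$ for $q<i<r$, and $U_r=W\setminus Z$. By (B1), any $r-q-1$ vertices have at least $bn/2$ common neighbours in $W\setminus Z$. So we can greedily choose at least $(bn/2)^{r-q}$ cliques in $U_{q+1}\times\dots\times U_r$. By (B3) and (B4), there are at least $((\eta/4)^q(b/2)^{r-q}-O(\theta))n^r$ cliques in $U_1\times\dots\times U_r$. Apply Facts~\ref{supersat} and~\ref{clean} to $B$ with one vertex of its last class deleted. This gives a copy that is clean for $v$, and $v$ completes it.

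If $q=r$, then $a=b=1/r$ by (B1). The same argument applies with $U_j=V_j\setminus Z$ and $U_i=(N_G(v)\cap V_i)\setminus Z$ for $i\ne j$.
\end{proof}

A \emph{shift from $V_i$} is the removal of a compatible $H$-tiling with profile $\bw$, after relabelling $V_1,\dots,V_q$ so that $V_i$ comes first. It lowers the excess of $V_i$ by $g$. If $q<r$, no other excess changes. If $q=r$, the only other change is that the excess of the last set, which we may choose, rises by $g$. We find shifts by applying Lemma~\ref{shift} to the original graph, with $\bx=\bx'=\bw$ and with $Z$ the set of vertices removed so far.

\medskip\noindent\textbf{Case 1: $q<r$.}
Treat the sets $V_i$ with $t_i>-K$ in increasing order of $t_i$, shifting from each until its excess is at most $-K$. While $V_i$ is being treated we have $|Z|\le rN(t_i+2K)$, so Lemma~\ref{shift} applies. In total $O(\theta n)$ vertices are removed.

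By (B4), at most $\theta n/\eta$ vertices of $W$ miss more than $\eta n$ vertices outside $W$. Cover those that remain by disjoint standard copies, using Claim~\ref{cover}. At most $\eta^2n$ vertices have now been removed. What is left is a $(3\eta,\tau_{q+1}/3)$-system in which every excess is at most $-K$, so Lemma~\ref{tiling} applies to it. In the exceptional case of that lemma $q=0$, so nothing has been removed, and Lemma~\ref{cliques} applies to $G$.

\medskip\noindent\textbf{Case 2: $q=r$.}
Here $a=b=1/r$ and $|W|\le r\theta n$. We first remove a compatible $H$-tiling on $O(\theta n)$ vertices outside $W$, so that the number of remaining vertices is divisible by $f$ and no excess is positive. Throughout this step the excesses sum to $-|W|$.

If all $t_i<-K$, it suffices to remove fewer than $f$ compatible copies of $H$. These exist by (B2) and Facts~\ref{clean} and~\ref{supersat}. So assume that $t_1\ge-K$. By (P2), the vector
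\[(|V_1|,\dots,|V_{r-1}|,|V_r|+|W|)\]
is an integer combination of $\A_s$, and also of $\A_2$. Reduce the coefficients modulo $gf$ to obtain sums $\bx,\bx'$ with coordinate sum at most $N$, and remove the tiling given by Lemma~\ref{shift}. The number of remaining vertices is now divisible by $gf$, the excesses of $V_1,\dots,V_{r-1}$ are divisible by $g$, and each excess has changed by at most $N<K$.

As long as some $V_i$ has positive excess, some $V_j$ has excess at most $-g$. This is clear if one of $V_1,\dots,V_{r-1}$ has negative excess. Otherwise, as the sum is at most $0$, we have $i<r$ and can take $j=r$. A shift from $V_i$ with $V_j$ last creates no new positive excess. It preserves the divisibility of the excesses by $g$ and of the number of vertices by $f$. We treat the sets with positive excess in this way, in increasing order of $t_i$. Such a set has $t_i>-K$ and needs at most $t_i+K$ shifts. So $|Z|\le N+rN(t_i+K)$ while it is being treated, and Lemma~\ref{shift} applies.

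Now the excesses are integers $-e_1,\dots,-e_r\le0$ with $\sum e_j=|W|$. Assign $e_j$ vertices of $W$ to each index $j$, and cover them by disjoint copies of $B$ as in Claim~\ref{cover}. The remaining parts of the $V_i$ have equal size, divisible by $f/r$. Split each into $f/r$ equal sets and apply Lemma~\ref{complete} with $F=B$. This completes the compatible $H$-factor.
\end{proof}

\section{Almost compatible $B$-factor}\label{sec3}
In this section and the next we work with a $(\rho,\tau)$-system, and put $p=r-q\ge1$. Note that $1-qa=(p-1)a+b$.

\begin{lemma}[Almost cover]\label{almost}
Let $1/n\ll\rho\ll\xi\ll\zeta\ll\tau\ll1/h$. Suppose that $|Z|\le\zeta n$ and that every excess is zero after the removal of $Z$. Then disjoint standard copies in $G-Z$ cover all but at most $\xi n$ of its vertices.
\end{lemma}

\subsection{Regularity}\label{regularity}
A pair $(X,Y)$ is \emph{$(\eps,d)$-regular} if its density is at least $d$ and differs by less than $\eps$ from that of $(X',Y')$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. For any such $Y'$, all but at most $\eps|X|$ vertices of $X$ have at least $(d-\eps)|Y'|$ neighbours in $Y'$.

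Let $1/n\ll\rho\ll1/M\ll\eps\ll d\ll\zeta\ll\tau$ and $|Z|\le\zeta n$. Apply the degree form of the Regularity Lemma \cite{KS} to $G[W\setminus Z]$. It gives disjoint clusters $X_1,\dots,X_k$ of a common size $\ell$, with $1/\eps\le k\le M$, covering all but at most $\eps n$ vertices of $W\setminus Z$. After at most $(d+\eps)n$ edges at each vertex are discarded, each cluster is independent and each pair of clusters is empty or $(\eps,d)$-regular. The \emph{reduced graph} $R$ on $[k]$ records the pairs of the latter kind.

Put $X_{k+i}=V_i\setminus Z$ for $i\in[q]$. Obtain $R^*$ from $R$ by adding the vertices $k+1,\dots,k+q$, each joined to all other vertices. The new edges also represent $(\eps,d)$-regular pairs, since $\rho\ll\eps$. A copy of $K_r$ in $R^*$ is \emph{full} if it contains all of $k+1,\dots,k+q$. A vertex of $G$ \emph{sees} $j$ if it has at least $d|X_j|/2$ neighbours in $X_j$.

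Put $\nu=k/(1-qa)$, so that $\nu\ell=(1+O(\zeta))n$. We have the following properties.
\begin{itemize}
\item[(R1)] Each vertex of $R$ misses at most $(a+\sqrt\zeta)\nu$ vertices of $R$. Each vertex of $G$ sees all but at most $(a+\sqrt\zeta)\nu$ vertices of $R$.
\item[(R2)] Every set of at least $(a-\tau/2)\nu$ vertices of $R$ spans an edge.
\item[(R3)] Any $p-1$ or fewer vertices of $R$ have at least $(b-r\sqrt\zeta)\nu$ common neighbours in $R$. Hence any $r-1$ or fewer vertices of $R^*$ have a common neighbour, and each vertex of $R^*$ lies in a full $K_r$.
\item[(R4)] If $a=b$, then every $K_{p-1}$ in $R$ lies in a $K_{p+1}$ in $R$.
\end{itemize}
Indeed, (R1) holds because each vertex of $G$ misses at most $(a+\rho)n$ vertices. The clusters of a set violating (R2) would form a $\tau$-sparse subset of $W$. Property (R3) follows from (R1) and $k=((p-1)a+b)\nu$, and (R4) follows from (R2) and (R3).

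The usual counting lemma for regular pairs (see \cite{KS}) and Fact~\ref{clean} give the following; compare the compatible counting lemma in \cite{HLWY}.

\begin{fact}\label{count}
Let $\rho\ll\beta\ll1/M$, and let $\psi:F\to R^*$ be a homomorphism with $|F|\le f$. For each $x\in V(F)$, let $U_x\subseteq X_{\psi(x)}$ have size at least $\sqrt\eps|X_{\psi(x)}|$. Then, for any $u,v\in V(G)$, at least $\beta n^{|F|}$ embeddings of $F$ in $G$ map each $x$ into $U_x$ and are clean both for $u$ and for $v$.
\end{fact}

\subsection{Proof of Lemma~\ref{almost}}
For an ordered clique $Q=(v_1,\dots,v_p)$ of $R$, put $\mathbf m_Q=a(\bu_{v_1}+\dots+\bu_{v_{p-1}})+b\bu_{v_p}\in\mathbb R^k$. The next lemma is a fractional counterpart of the non-extremal case in \cite{SZ,KO}. For a similar use of Farkas' lemma, see \cite{KM}.

\begin{lemma}\label{fractional}
There are weights $\omega_Q\ge0$ with $\sum_Q\omega_Q\mathbf m_Q=(1,\dots,1)$.
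\end{lemma}
\begin{proof}
Otherwise Farkas' lemma gives $\mathbf y\in\mathbb R^k$ with $\sum y_i<0$ and $\mathbf y\cdot\mathbf m_Q\ge0$ for all $Q$. Label the vertices so that $y_1\le\dots\le y_k$. Put
\[z_i=(i-1)(a+\sqrt\zeta)\nu+1\quad(i\in[p]),\qquad x_j=(ja-\tau/4)\nu\quad(j\in[p-1]).\]
Form $Q_0$ by repeatedly taking the least common neighbour of the vertices chosen so far. By (R1), its $i$th vertex is at most $z_i$.

For $j\in[p-1]$, form $Q_j$ as follows. Start with the first $j-1$ vertices of $Q_0$. At least $(a-\tau/2)\nu$ of their common neighbours are at most $x_j$. By (R2), two of these are adjacent; take them as the vertices in positions $j$ and $j+1$. Then continue with least common neighbours. As $x_j\le z_{j+1}$, the $i$th vertex of $Q_j$ is at most $z_i$ for every $i\ne j$.

Let $Q$ equal each of $Q_1,\dots,Q_{p-1}$ with probability $\tau/4$, and $Q_0$ otherwise. Let $S(x)$ be the expected sum of the first $x$ coordinates of $\mathbf m_Q$. We claim that $S(x)\ge x/\nu$ for all $x\in[k]$.

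Let $i$ be the largest index with $z_i\le x$. The first $i$ vertices of each of our cliques lie in $[x]$, except possibly for the $i$th vertex of $Q_i$ when $i<p$ and $x<x_i$. If $i=p$, then $S(x)=k/\nu$. If $i<p$ and $x<x_i$, then $S(x)\ge ia-a\tau/4\ge x/\nu$. If $i<p$ and $x\ge x_i$, then the $(i+1)$st vertex of $Q_i$ also lies in $[x]$, so
\[S(x)\ge ia+b\tau/4\ge z_{i+1}/\nu>x/\nu.\]
This proves the claim. Since $S(k)=k/\nu$, summation by parts gives
\[\mathbb E(\mathbf y\cdot\mathbf m_Q)=\frac1\nu\sum_{x\le k}y_x-\sum_{x<k}(y_{x+1}-y_x)\Big(S(x)-\frac x\nu\Big)<0,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{almost}]
Use Section~\ref{regularity} with $d\ll\xi$, and take the weights from Lemma~\ref{fractional}. They sum to $\nu$. For each $Q$ in turn, we choose $\lfloor(1-\sqrt\eps)\omega_Q\ell/f\rfloor$ new disjoint standard copies whose classes lie, in order, in $X_{k+1},\dots,X_{k+q}$ and the clusters of $Q$.

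Altogether this uses at most $(1-\sqrt\eps)\ell$ vertices of each cluster. Since $k\ell\le|W\setminus Z|=(1-qa)(n-|Z|)$, it uses at most $(1-\sqrt\eps)a\nu\ell\le(1-\sqrt\eps)|X_{k+i}|$ vertices of $X_{k+i}$. So Fact~\ref{count} supplies each copy. At least $(1-\sqrt\eps)\nu\ell-fk^p\ge n-|Z|-\xi n$ vertices are covered.
\end{proof}

\section{Building an absorbing set}\label{sec4}
We prove Lemma~\ref{tiling} by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. As in \cite{HLWY}, we use reachability \cite{LM} and lattices \cite{Han,KKM}. Since the excesses have only constant slack, the absorbing set must consist of standard copies, and we correct divisibility separately. Choose
\[1/n\ll\rho\ll\xi\ll\gamma\ll\beta',1/K\ll\beta\ll1/M\ll\eps\ll d\ll\zeta\ll\tau,\]
and fix $R$ and $R^*$ as in Section~\ref{regularity} with $Z=\emptyset$.

\subsection{Lattices and transferrals}
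The \emph{vector} of a homomorphism $\psi$ into $R^*$ is $(|\psi^{-1}(j)|)_{j\in[k+q]}$. Let $\cL$ be the group generated by the vectors of homomorphisms $H\to R^*$.

\begin{lemma}\label{lattice}
The group $\cL$ contains every vector of $\mathbb Z^{k+q}$ with coordinate sum divisible by $h$, unless $r=2$, $a=1/2$, $q=0$ and $G$ has a $\tau$-cut.
\end{lemma}
\begin{proof}
Call $i$ and $j$ \emph{equivalent} if $\bu_i-\bu_j\in\cL$. It suffices to show that all vertices of $R^*$ are equivalent. We first show this for the vertices of any $r$-clique $Q$.

Suppose that $\hcf(H)=1$, and let $i,j\in Q$. Mapping $H$ onto $Q$ and swapping the classes at $i$ and $j$ shows that $\hcf_\chi(H)(\bu_i-\bu_j)\in\cL$. This suffices if $r\ge3$. If $r=2$, it gives $2(\bu_i-\bu_j)\in\cL$. In this case $H$ has a component of odd order, and swapping the classes of that component alone gives an odd multiple of $\bu_i-\bu_j$.

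Suppose instead that $a=b$. Two common neighbours of a $K_{r-1}$ are equivalent, since a single vertex of $H$ can be moved from one to the other. In particular, the vertices of a $K_{r+1}$ are equivalent. Take $j\in Q\cap[k]$. Then $Q-j$ lies in a $K_{r+1}$: this follows from (R4) if $Q$ is full, and otherwise we add a missing vertex $k+i$ to $Q$. So all vertices of $Q$ are equivalent.

By (R3), every edge lies in a $K_r$, so we are done if $R^*$ is connected. Otherwise $q=0$, and $r=2$ by (R3). Suppose that $\hcf(H)=1$, and let $i,j$ lie in different components of $R$. Move a component of $H$, of order $h'$ say, from an edge at $i$ to an edge at $j$. Together with the equivalences already found, this gives $h'(\bu_i-\bu_j)\in\cL$. As $\hcf_c(H)=1$, the vertices $i,j$ are equivalent.

In the remaining case $a=1/2$. By (R1), each component of $R$ has at least $(1/2-\sqrt\zeta)k$ vertices. The union of the clusters of one component is joined to the rest of $G$ by at most $(d+2\eps)n^2$ edges, so it defines a $\tau$-cut.
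\end{proof}

For an ordered $p$-clique $Q$ of $R$, call $(f\mathbf m_Q,af,\dots,af)\in\mathbb Z^{k+q}$ a \emph{standard vector}.

\begin{lemma}\label{span}
There is a positive integer $m$, bounded in terms of $M$ and $H$, such that for every $j\in[k]$ the vector
\[\mathbf e_j=m\bu_j+\frac{ma}{1-qa}(\bu_{k+1}+\dots+\bu_{k+q})\]
is an integer combination of standard vectors.
\end{lemma}
\begin{proof}
Each of the last $q$ coordinates of a standard vector is $a/(1-qa)$ times the sum of the first $k$. There are only finitely many possible graphs $R$. So it suffices to show that each $\bu_j$ lies in the rational span of the $\mathbf m_Q$.

Let $Q$ be a $p$-clique containing $j$, with indicator vector $\mathbf 1_Q$. If $a>b$, the orderings of $Q$ give the vectors $a\mathbf 1_Q-(a-b)\bu_i$, $i\in Q$. Their sum is $(1-qa)\mathbf 1_Q$, so their span contains $\bu_j$. If $a=b$, then $Q-j$ lies in a $K_{p+1}$ by (R4). The indicator vectors of the $p$-subsets of this clique span all its coordinates. So the span contains $\bu_i$ for all $i\in Q-j$, and it also contains $\mathbf 1_Q$.
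\end{proof}

\subsection{Finding absorbers}
Call $j\in[k+q]$ a \emph{place} for $v\in V(G)$ if $j$ lies in a full $K_r$ whose other vertices are all seen by $v$. Each vertex of $V_i$ has the place $k+i$. Each $v\in W$ has a place in $[k]$. Indeed, $v$ sees $k+1,\dots,k+q$, and by (R1) we can greedily choose a $K_{p-1}$ in $R$ whose vertices $v$ sees, and then a common neighbour of this clique. By regularity, $j\in[k]$ is a place for all but at most $r\eps\ell$ vertices of $X_j$.

Hence there is a partition $P_1,\dots,P_{k+q}$ of $V(G)$ such that $P_{k+i}=V_i$, each vertex of $P_j$ has the place $j$, and $|P_j\cap X_j|\ge|X_j|/2$. The \emph{index vector} of a set $T$ is $(|T\cap P_j|)_j$. A set is \emph{tileable} if it can be partitioned into vertex sets of standard copies.

\begin{lemma}[Absorbing lemma]\label{absorb}
There is a tileable set $A$ with $|A|\le\gamma n/2$ and the following property. If $T\subseteq V(G)\setminus A$ is a disjoint union of at most $\xi n$ sets, each with index vector in $\{\mathbf e_1,\dots,\mathbf e_k\}$, then $A\cup T$ is tileable.
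\end{lemma}
\begin{proof}
Call $u$ and $v$ \emph{twins} if there are at least $\beta n^{f-1}$ tuples $S$ of length $f-1$ such that both $S\cup\{u\}$ and $S\cup\{v\}$ span standard copies. Let $v\in P_j$, and let $Q$ be a full clique witnessing that $j$ is a place for $v$. All but at most $r\eps|X_j|$ vertices $u\in X_j$ have at least $d^2|X_i|/4$ common neighbours with $v$ in $X_i$ for every $i\in Q-j$. Each such $u$ is a twin of $v$. To see this, map $B$ onto $Q$ with its last class in $[k]$, delete one vertex mapped to $j$, and apply Fact~\ref{count} with $X_j$ and these common neighbourhoods.

Consequently any $u,v\in P_j$ have at least $|X_j|/2\ge\beta n$ common twins $w$. Combine $w$ with a tuple for $u,w$ and a disjoint tuple for $w,v$. We obtain at least $\beta^3n^{2f-1}/2$ \emph{connectors} for $u,v$, that is, tuples $S$ of $2f-1$ distinct vertices other than $u,v$ such that $S\cup\{u\}$ and $S\cup\{v\}$ are tileable.

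Let $T$ have index vector $\mathbf e_j$. By Lemma~\ref{span}, $\mathbf e_j=\mathbf v^+-\mathbf v^-$, where $\mathbf v^\pm$ are sums of standard vectors and the number of summands is bounded in terms of $M$ and $H$. Choose disjoint tileable sets $T^\pm$ outside $T$ with index vectors $\mathbf v^\pm$. By Fact~\ref{count}, applied to the sets $P_i\cap X_i$, each standard copy in them can be chosen in at least $\beta n^f$ ways. Pair the vertices of $T^+$ with those of $T^-\cup T$ so that each pair lies in one part $P_i$. Choose disjoint connectors for the pairs, avoiding $T\cup T^+\cup T^-$.

Let $A_T$ be the union of $T^+$, $T^-$ and the connectors. It is tileable: tile $T^-$, and use each connector with its vertex of $T^+$. So is $A_T\cup T$: tile $T^+$, and use each connector with its other vertex. Append standard copies so that $|A_T|=z$, where $z$ is independent of $j$ and bounded in terms of $M$ and $H$. Counting the choices, we see that $T$ has at least $\beta'n^z$ \emph{absorbers}, that is, tuples of $z$ distinct vertices outside $T$ that are tileable both with and without $T$.

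Select each $z$-tuple of vertices independently with probability $\gamma n^{1-z}/(4z)$. There are polynomially many sets $T$. By the Chernoff and Markov inequalities, with positive probability at most $\gamma n/(2z)$ tuples are selected, every $T$ has at least $\beta'\gamma n/(8z)$ selected absorbers, and at most $\gamma^2n$ pairs of selected tuples intersect. Delete the tuples in intersecting pairs, and those that are absorbers for no $T$. Every $T$ retains at least $\xi n$ absorbers. Let $A$ be the union of the remaining tuples. The required property follows by assigning distinct absorbers greedily.
\end{proof}

\subsection{Proof of Lemma~\ref{tiling}}
\begin{proof}
Assume that we are not in the exceptional case. Remove the set $A$ given by Lemma~\ref{absorb}; this changes no excess. Put $g_0=(a-b)f$ if $a>b$, and $g_0=1$ if $a=b$. In the next two steps, all copies are found by Fact~\ref{count} among the unused vertices of the sets $P_j\cap X_j$.

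\emph{Divisibility.} By Lemma~\ref{lattice}, the index vector of $V(G)\setminus A$ is an integer combination of vectors of homomorphisms $H\to R^*$. Reduce the coefficients modulo $g_0mf$, and remove the corresponding numbers of disjoint compatible copies of $H$. This uses at most $g_0mfh(M+r)^h\le K$ vertices. The number of vertices left in each $P_j$ is now divisible by $g_0mf$. So every excess is a multiple of $g_0m$, and it is at most $0$.

\emph{Balancing.} For each $i\in[q]$ there is a homomorphism $B\to R^*$ sending $af-g_0$ vertices to $k+i$ and $af$ vertices to every other $k+i'$. If $a>b$, map $B$ onto a full clique with its last class at $k+i$. If $a=b$, then by (R4) some full clique extends to a $K_{r+1}$; map $B$ onto that full clique and move one vertex from $k+i$ to the extra vertex.

Removing $m$ compatible copies of $B$ of this kind raises the excess of $V_i$ by $g_0m$. It changes no other excess, and it preserves the index vector of the remainder modulo $m$. Repeat until all excesses are zero. This uses $O(\rho n)$ vertices, so at most $\gamma n$ vertices have been removed in total.

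\emph{Covering and absorbing.} Apply Lemma~\ref{almost}, with $\gamma$ and $\xi/2$ in place of $\zeta$ and $\xi$. Discard fewer than $m$ of the resulting standard copies of each index vector, so that each index vector occurs a multiple of $m$ times. The set $T$ of uncovered vertices outside $A$ has size at most $\xi n$. Moreover, $m$ divides each $|T\cap P_j|$, and $|T\cap V_i|=a|T|$ for all $i\in[q]$. So the index vector of $T$ is $\sum_{j\le k}(|T\cap P_j|/m)\mathbf e_j$. By Lemma~\ref{absorb}, $A\cup T$ is tileable. This completes a compatible $H$-factor.
\end{proof}

\section{Embedding along scarce edges}\label{sec5}
In this section $(G,\F)$ satisfies \eqref{hyp}, and $1/n\ll\mu\ll1/C\ll\eta\ll1/N,1/h$. A random vertex is \emph{diffuse} if it takes each value with probability at most $\eta/(\Delta+1)$.

\subsection{Stars and matchings}
\begin{lemma}\label{random}
Let $F$ be a graph and let $\phi:V(F)\to V(G)$ be a random map of one of the following two kinds.
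\begin{itemize}
\item[\rm(i)] Some vertices, called centres, have fixed distinct images, and each component of $F$ contains at most one centre. The other images are independent and diffuse.
\item[\rm(ii)] We have $s\le1$, and $F$ has an $s$-admissible matching $M$. The ends of each edge of $M$ always have distinct images. The images of the edges of $M$ (as ordered pairs) and of the vertices outside $M$ are mutually independent. The image of each vertex is diffuse, except that for $s=0$ the image of a head need only take each value with probability at most $\eta$.
\end{itemize}
Then, with probability at least $1-2|F|^3\eta$, the map $\phi$ is injective and sends no two adjacent edges of $F$ to an incompatible pair.
\end{lemma}
\begin{proof}
Two given vertices have the same image with probability at most $\eta$. Consider a path $xyz$ in $F$. It suffices to find an end whose image is diffuse and independent of the pair of the other two images. Given that pair, at most $\Delta$ values of this image make the path incompatible.

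In (i), take an end that is not a centre. In (ii), we have $xz\notin M$, since no edge of $M$ lies in a triangle. If $xy\in M$, take $z$. When $s=0$ it is not a head, being within distance $2$ of the head of $xy$. The case $yz\in M$ is symmetric. Otherwise the three images are independent, and when $s=0$ at most one of $x,z$ is a head.
\end{proof}

The next lemma is where the three orders of magnitude come from.

\begin{lemma}\label{alternative}
Let $\Gamma\subseteq G$ have maximum degree at most $2\eta n$. Let $d\ge D/2$, and let $Y$ be a set of at least $n/(2r)$ vertices, each of degree at least $d$ in $\Gamma$. If $|Z|\le\min\{d/\sqrt\eta,\eta n\}$, then one of the following holds.
\begin{itemize}
\item[\rm(a)] At least $N$ vertices have degree at least $(\Delta+1)/\eta$ in $\Gamma-Z$.
\item[\rm(b)] We have $s\le1$, and there is a random ordered edge $(y,z)$ of $\Gamma-Z$ such that $y\in Y$, the degree of $z$ in $\Gamma-Z$ is less than $(\Delta+1)/\eta$, and for every vertex $v$,
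\begin{equation}\label{spread}
\mathbb P(y=v)\le\frac{4r}n,\qquad\mathbb P(z=v)\le\frac{8r(\Delta+1)}{\eta dn}.
\end{equation}
Moreover, $y$ is diffuse, $\mathbb P(z=v)\le\eta$ for all $v$, and $z$ is diffuse if $s=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (a) fails. Obtain $Z'$ by adding to $Z$ the vertices of degree at least $(\Delta+1)/\eta$ in $\Gamma-Z$. At most $2\eta n(|Z|+N)\le3\sqrt\eta\,dn$ edges of $\Gamma$ meet $Z'$. So at most $6\sqrt\eta\,n$ vertices outside $Z'$ have more than $d/2$ neighbours in $Z'$. Hence the set $Y'$ of vertices of $Y\setminus Z'$ with degree at least $d/2$ in $\Gamma-Z'$ has size at least $n/(4r)$.

If $s=2$, then $d/2\ge C(\Delta+1)/4\ge(\Delta+1)/\eta$, contrary to the definition of $Z'$. So $s\le1$. Choose $y$ uniformly from $Y'$, and $z$ uniformly from its neighbours in $\Gamma-Z'$. This gives \eqref{spread}. The last assertions follow from $\mu,1/C\ll\eta$ and $d\ge C/2$, and from
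\begin{equation}\label{typeone}
dn\ge C(n+\Delta^2)/2\ge C(\Delta+1)^2/4\qquad\text{if }s=1.
\end{equation}
This proves (b).
\end{proof}

\subsection{Proof of Lemma~\ref{shift}}
\begin{proof}
Put $\Gamma=G[V_1]$. By \eqref{hyp}, its minimum degree is at least $d:=t_1+D\ge\max\{D/2,t_1+2K\}$. By (B1) and (B2), Lemma~\ref{alternative} applies with $Y=V_1$. Put $U_i=V_i\setminus Z$ for $i\le q$, and $U_i=W\setminus Z$ for $q<i\le r$. We define a disjoint union $F$ of copies of $H$, a partition $I_1,\dots,I_r$ of $V(F)$, and a random map $\phi$.

If (a) holds, take the copies and partitions given by the summands of $\bx'$. Each copy has at most one centre, and every edge inside $I_1$ contains a centre. Map the centres to distinct vertices of degree at least $(\Delta+1)/\eta$ in $\Gamma-Z$. Map each neighbour in $I_1$ of a centre $x$ to a uniformly random neighbour of $\phi(x)$ in $\Gamma-Z$.

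If (b) holds, take the copies and partitions given by the summands of $\bx$. The edges inside $I_1$ form an $s$-admissible matching in $F$. Map each of them to a copy of the random edge $(y,z)$, with the head going to $z$.

In both cases, map every other vertex of $I_i$ to a uniformly random vertex of $U_i$, for each $i\in[r]$. Make all these choices independently. Then Lemma~\ref{random} applies, and the edges inside $I_1$ are always mapped to edges.

When a clique in $U_2\times\dots\times U_r$ is chosen one vertex at a time, there are at least $bn/2$ choices at each step. Indeed, each earlier vertex in some $V_i$ excludes at most $2\eta n$ choices, and each of the at most $r-q-1$ earlier vertices in $W$ excludes at most $an$. By Fact~\ref{supersat}, $\phi$ is a homomorphism on $F-I_1$ with probability at least some $c=c(H,N)>0$. By (B2), a given edge leaving $I_1$ is mapped to a non-edge with probability at most $4\eta/b$.

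As $c>4N^2\eta/b+2N^3\eta$, some outcome of $\phi$ is a compatible embedding of $F$. It has the required profile.
\end{proof}

\subsection{Proof of Lemma~\ref{cliques}}
\begin{proof}
Choose $\eta$ with $\tau\ll\eta\ll1/h$, and let $(S_1,S_2)$ be a $\tau$-cut. Let $Y_i$ be the set of vertices with at most $\eta n$ neighbours in $S_{3-i}$. These two sets are disjoint; let $U$ be the set of the remaining vertices. We have $|S_i\setminus Y_i|\le\tau n/\eta$ for both $i$. So each vertex of $Y_i$ misses at most $2\eta n$ vertices of $Y_i$ and has at most $2\eta n$ neighbours in $Y_{3-i}$. Also $|U|\le2\tau n/\eta$, and each vertex of $U$ has at least $\eta n/2$ neighbours in each $Y_i$.

It suffices to remove a compatible $H$-tiling on at most $h^3$ vertices of $Y_1\cup Y_2$, and to distribute $U$ between the two sides, so that both sides have size divisible by $h$. Indeed, we can then cover the vertices $v\in U$ one at a time, by compatible copies of $H$ whose other vertices lie in the set $Y_i$ to which $v$ is assigned. These copies exist by Facts~\ref{clean} and~\ref{supersat}, applied to the unused parts of $N_G(v)\cap Y_i$ and $Y_i$. Lemma~\ref{complete} then tiles the rest of each $Y_i$.

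If $|U|\ge h$, distributing $U$ is enough. So let $|U|<h$ and $|Y_1|\le|Y_2|$. We assign $U$ to the second side, and seek a tiling that covers $|Y_1|$ vertices of $Y_1$ modulo $h$. Let $\Gamma$ consist of the edges between $Y_1$ and $Y_2$. Each vertex of $Y_1$ has degree at least $d:=n/2+D-|Y_1|-h\ge D/2$ in $\Gamma$. Apply Lemma~\ref{alternative} with $Y=Y_1$, $Z=\emptyset$ and $N=2h$.

Suppose that (a) holds. Then some $Y_i$ contains $h$ vertices of degree at least $(\Delta+1)/\eta$ in $\Gamma$. A copy of $H$ with one vertex in $Y_i$ and the rest in $Y_{3-i}$ covers $\pm1$ vertices of $Y_1$ modulo $h$, so fewer than $h$ such copies are needed. Let $F$ be their disjoint union, with one centre in each copy. Map the centres to distinct vertices of high degree in $Y_i$. Independently, map the neighbours of each centre to uniformly random $\Gamma$-neighbours of its image, and all other vertices to uniformly random vertices of $Y_{3-i}$. As $H$ is bipartite, an edge containing no centre has an end of the last kind. So it is mapped to a non-edge with probability $O(\eta)$. Lemma~\ref{random} now gives a compatible embedding.

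Suppose that (b) holds. By (P3), there is a disjoint union $F$ of at most $h^2$ copies of $H$, and a set $X\subseteq V(F)$ with $|X|\equiv|Y_1|\pmod h$, such that the edges leaving $X$ form an $s$-admissible matching $M$ with heads outside $X$. Independently, map each edge of $M$ to a copy of $(y,z)$ with the head going to $z$, the other vertices of $X$ uniformly into $Y_1$, and all remaining vertices uniformly into $Y_2$.

By \eqref{spread}, an edge outside $M$ with an end that is not a head is mapped to a non-edge with probability $O(\eta)$. An edge joining two heads can occur only if $s=1$. The image of a head misses at most
\[|Y_2|-\Big(\frac n2-h-\frac{\Delta+1}\eta\Big)\le d+\frac{\Delta+1}\eta\]
vertices of $Y_2$. By \eqref{spread} and \eqref{typeone}, such an edge is mapped to a non-edge with probability at most
\[\Big(d+\frac{\Delta+1}\eta\Big)\frac{16(\Delta+1)}{\eta dn}=O\Big(\frac\mu\eta+\frac1{\eta^2C}\Big)\le\eta.\]
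Again Lemma~\ref{random} gives a compatible embedding.
\end{proof}

\subsection{Triangles}
\begin{proof}[Proof of Theorem~\ref{triangle}]
For the lower bound we adapt the construction of \cite{HLWY}. Take a set $V_1$ of even size in $\{n/3+1,n/3+2\}$, place a $\Delta$-regular bipartite graph $\Gamma$ on it, and add all edges with an end outside $V_1$. For $w\notin V_1$ and $uv\in\Gamma$, make $wu$ and $wv$ incompatible. This system is $\Delta$-bounded and has minimum degree at least $2n/3+\Delta-2$. No compatible triangle has two vertices in $V_1$, so there is no compatible triangle factor.

For the upper bound, put $D=\Delta+C(1+\Delta^2/n)$ in \eqref{hyp}. When $r=3$, the proof of Theorem~\ref{main} uses the value of $D$ only through Lemma~\ref{shift}. So it suffices to prove that lemma for $H=K_3$ with this $D$.

Put $T=t_1+2K$. We find the triangles corresponding to the summands of $\bx'$ one at a time, adding each to $Z$, so that always $|Z|\le2T/\sqrt\eta$. Define $\Gamma$ and $U_i$ as in the proof of Lemma~\ref{shift}; now $|U_i|\ge n/4$. A compatible triangle in $U_1\times U_2\times U_3$ exists by the greedy count there and Fact~\ref{clean}. It remains to find one with two vertices in $U_1$ and one in a prescribed set $U\in\{U_2,U_3\}$.

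If $\Gamma-Z$ has a vertex of degree at least $(\Delta+1)/\eta$, we use it as the image of the centre, as in case (a) of that proof. Otherwise each $u\in U_1$ misses at most
\[d_\Gamma(u)-t_1-D\le(\Delta+1)/\eta+|Z|\]
vertices outside $V_1$. Say that $w\in U$ \emph{suits} an edge $uv$ of $\Gamma-Z$ if $uw$ and $vw$ are edges and both are compatible with $uv$. For each edge, the proportion of vertices of $U$ that do not suit it is at most
\[\pi:=\frac{16(\Delta+1)}{\eta n}+\frac{8|Z|}n\le\frac12.\]
Note that $\pi\Delta\le32\Delta^2/(\eta n)+T/4$. By (B2), the average degree of $\Gamma-Z$ is at least $t_1+D-8\eta|Z|\ge D-2K+T/2$. So for some $w\in U$, the edges suited by $w$ form a graph on $U_1$ of average degree at least
\[(1-\pi)\Big(D-2K+\frac T2\Big)\ge\Delta-\pi\Delta+\frac C4\Big(1+\frac{\Delta^2}n\Big)+\frac T4>\Delta.\]
Some vertex $u$ has more than $\Delta$ neighbours $v$ in this graph. For one of them, $wu$ and $wv$ are compatible, and then $uvw$ is the required triangle.
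\end{proof}

\end{document}
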